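\documentclass[aps,pre,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{\big\langle #1 \big\rangle}
\newcommand{\nn}{\nonumber \\}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\Var}{\text{Var}}
\newcommand{\rd}{\mathsf{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Improving thermodynamic bounds using prediction and retrodiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the correlation thermodynamic uncertainty relation (CTUR) of Dechant and Sasa without further assumptions on the dynamics.
The current is multiplied by an arbitrary bounded function of the past trajectory, and its variance is replaced by the error made in predicting it from the past.
The price is the error made in retrodicting the multiplier from the future.
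The resulting inequality contains both the CTUR and the thermodynamic bound on correlation times, holds at finite times, and remains informative when the average current vanishes.
For a single measurement interval, we further show that the squared mean magnitude of the predictable part of a current is at most $1+\Delta S/2$ times its mean conditional variance.
This is optimal at every value of the entropy production $\Delta S$.
We also find the best state observable in the CTUR for an arbitrary current.
Whereas the optimized CTUR captures only one component of the dissipation, the optimized new bound captures all of it in any fully resolved diffusion.
For a motor with slow hidden reversals, it recovers the dissipation from the displacement alone, although the observed motion is time-reversible.
\end{abstract}

\maketitle

\section{Introduction}

The entropy production of a steady state quantifies the cost of keeping a system away from equilibrium \cite{Sei12}.
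In experiments on small systems, it usually has to be inferred from the fluctuations of a few accessible quantities.
The thermodynamic uncertainty relation (TUR) \cite{Bar15,Gin16} does this using the average and variance of a time-integrated current $J_\tau$.
Dechant and Sasa \cite{Dec21} showed that the time-integral $Z_\tau$ of any function of the state may be subtracted from the current before computing the variance,
\begin{align}
\frac{2\av{J_\tau}^2}{\Var(J_\tau - Z_\tau)} \leq \Delta S . \label{ctur}
\end{align}
Here $\Delta S = \sigma \tau$ is the entropy produced during the time $\tau$.
For the best scale of $Z$, the denominator is $\Var_J(1-\chi_{J,Z}^2)$, with $\chi$ the Pearson coefficient.
This correlation TUR (CTUR) can be far tighter than the TUR.
However, it says nothing if the average current vanishes, and it is blind to dissipation that does not correspond to the measured current.
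The best $Z$ for a general current was also left open in Ref.~\cite{Dec21}.

Later work has clarified the saturation of \eqref{ctur} \cite{Shi21,Die23} and extended it to transients \cite{Die23}, and the TUR has been resolved in frequency \cite{Kwo26}.
In a steady state, these bounds still vanish with the average current.
Other approaches avoid this by relying on a visible arrow of time \cite{Rol10,Rau26,Ma26}, or on a constant diffusion matrix and short-time derivatives of correlation functions \cite{Ter25}.
Closest to the present work is the bound on correlation times of Dechant, Garnier-Brun and Sasa \cite{Dec23}; see also Refs.~\cite{Die25,Mae26}.
It compares the long-time fluctuations of a state observable with the short-time diffusivity of a bounded function of the state.

In this article, we show that correlations with the \emph{past} of the trajectory lead to a stronger inequality.
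Let $h$ and $F$ be arbitrary functionals of the trajectory up to time $0$, with $|h| \leq 1$.
Let $G$ be an arbitrary functional of the trajectory from a time $s>0$ onward.
We define
\begin{subequations}\label{defs}
\begin{align}
U &= \tau \bigg\langle h \bigg( \frac{J_{\tau+s} - Z_{\tau+s}}{\tau+s} + \frac{Z_s}{s} \bigg) \bigg\rangle , \\
\cP &= \Av{(J_\tau - Z_\tau - F)^2}, \qquad \cR = \Av{(h-G)^2},
\end{align}
\end{subequations}
where all time-integrals start at $0$.
We call $U$ the rectified current, $\cP$ the prediction error and $\cR$ the retrodiction error.
Our main result is
\begin{align}
\frac{2U^2}{\cP} \leq \Delta S + \frac{\tau}{2s} \cR , \label{ptur}
\end{align}
which we call the predictive TUR (PTUR).
For $h=G=1$ and constant $F$, it reduces to \eqref{ctur}.
The bound of Ref.~\cite{Dec23} is another limiting case.
A typical new choice for $h$ is the sign of the recent displacement, which makes forward and backward runs add up instead of canceling.

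Our second result needs neither a retrodiction nor a second time interval,
\begin{align}
\frac{\av{h J_\tau}^2}{\Av{(J_\tau - F)^2}} \leq \Var_h + \frac{\Delta S}{2} . \label{single}
\end{align}
In particular, for any record of the past,
\begin{align}
\frac{\Av{\, |\av{J_\tau \vert \text{past}}| \,}^2}{\Av{\Var(J_\tau \vert \text{past})}} \leq 1 + \frac{\Delta S}{2} . \label{predictability}
\end{align}
Thus, conditioning on the entire past raises the limit set by the TUR by just one unit, however much information the past contains.
We show that \eqref{predictability} is optimal for every $\Delta S$, and that no coefficient in Eqs.~(\ref{ptur}) and (\ref{single}) can be lowered.

The PTUR also overcomes the restriction to the measured current.
We determine the exact optimum of the CTUR over $Z$, which is generally below $\Delta S$.
For a fully resolved diffusion, we then prove that the optimum of the PTUR is the total entropy production, whichever current is measured.
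Finally, we consider a motor with a hidden, switching direction.
Here, no bound based on the average and autocorrelation of the current, or on the time asymmetry of the observed motion, can be positive.
The PTUR is asymptotically exact for slow switching.

\section{Prediction and retrodiction errors} \label{sec-errors}

We consider the same class of systems as Ref.~\cite{Dec21}.
The state $q = (i,\bm{x})$ consists of one of finitely many internal states $i$ and a position obeying
\begin{align}
\dot{\bm{x}}(t) = \bm{a}_{i(t)}(\bm{x}(t)) + \sqrt{2 \bm{B}_{i(t)}} \, \bm{\xi}(t), \label{langevin}
\end{align}
with unit white noise $\bm{\xi}$ and positive definite matrices $\bm{B}_i$.
Jumps from $j$ to $i$ occur with rate $W_{ij}(\bm{x})$.
Pure diffusions and pure jump processes are special cases.
All variables are even under time reversal, and any of them may be hidden.
We take all coefficients and weighting functions to be smooth and periodic in $\bm{x}$, so that integration by parts produces no boundary terms.
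The system is in a steady state with density $p_i(\bm{x})>0$, which need not be unique.

We introduce the local mean velocity $\bm{\nu}_i = \bm{a}_i - \bm{B}_i \grad \ln p_i$, the net flux $K_{ij} = W_{ij}p_j - W_{ji}p_i$ and the traffic $T_{ij} = W_{ij}p_j + W_{ji}p_i$.
The entropy production rate is
\begin{align}
\sigma = \int d\bm{x} \bigg( \sum_i p_i \bm{\nu}_i \cdot \bm{B}_i^{-1} \bm{\nu}_i + \sum_{i<j} K_{ij} \ln \frac{W_{ij}p_j}{W_{ji}p_i} \bigg).
\end{align}
A \emph{weight} $w$ consists of vector fields $\bm{w}_i(\bm{x})$ and functions $w_{ij}(\bm{x}) = -w_{ji}(\bm{x})$.
The current with weight $w$ and the time-integral of a state function $z$ are
\begin{align}
J_t &= \int_0^t dt' \, \bm{w}_{i(t')} \circ \dot{\bm{x}}(t') + \sum_{\text{jumps } j \to i} w_{ij} , \nn
Z_t &= \int_0^t dt' \, z(q(t')) .
\end{align}
The expected rate of change of $J$ in the state $(j,\bm{x})$ is
\begin{align}
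b[w]_j = \bm{w}_j \cdot \bm{a}_j + \grad \cdot (\bm{B}_j \bm{w}_j) + \sum_i W_{ij} w_{ij} .
\end{align}

Diffusion and jumps can be treated together using the inner product
\begin{align}
(w,w') = \int d\bm{x} \bigg( \sum_i p_i \bm{w}_i \cdot \bm{B}_i \bm{w}'_i + \frac{1}{2} \sum_{i<j} T_{ij} w_{ij} w'_{ij} \bigg) \label{inner}
\end{align}
and its norm $\Vert \cdot \Vert$.
For a state function $k$, we define the weights
\begin{align}
\rd k = \big( \grad k_i, \; k_i - k_j \big), \quad k w = \Big( k_i \bm{w}_i, \; \frac{k_i+k_j}{2} w_{ij} \Big).
\end{align}
Then $\rd(k^2) = 2k \, \rd k$, and $b[\rd k] = \mathcal{L}k$, where $\mathcal{L}$ is the generator of the dynamics.
The thermodynamic force is the weight
\begin{align}
\phi = \big( \bm{B}_i^{-1} \bm{\nu}_i, \; 2K_{ij}/T_{ij} \big), \qquad \Vert \phi \Vert^2 \leq \sigma ,
\end{align}
with $\phi_{ij} = 0$ where $T_{ij} = 0$.
The inequality follows from $2(u-v)^2/(u+v) \leq (u-v)\ln(u/v)$ and is an equality for pure diffusions.
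In all of our bounds, $\sigma$ may be replaced by the pseudo entropy production rate $\Vert \phi \Vert^2$ \cite{Shi21}.

The basic identity is
\begin{align}
\av{k \, b[w]} = (k\phi - \rd k, w) , \label{parts}
\end{align}
valid for any Lipschitz function $k$.
For the diffusive terms, it is an integration by parts.
For the jump terms, it follows from
\begin{align}
k_j W_{ij} p_j - k_i W_{ji} p_i = \frac{k_i+k_j}{2} K_{ij} - \frac{k_i-k_j}{2} T_{ij} .
\end{align}
Setting $k=1$ and $w = \rd f$ gives $(\phi,\rd f) = \av{\mathcal{L}f} = 0$, by stationarity.
With $f = k^2/2$, we conclude that
\begin{align}
(k\phi, \rd k) = 0, \qquad \av{k \mathcal{L} k} = -\Vert \rd k \Vert^2 . \label{orthogonal}
\end{align}
Consequently, whenever $|k| \leq 1$,
\begin{align}
\Vert k\phi - \rd k \Vert^2 = \Vert k\phi \Vert^2 + \Vert \rd k \Vert^2 \leq \sigma + \Vert \rd k \Vert^2 . \label{pythagoras}
\end{align}

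We now express the prediction error in this notation.
Let $X_t = J_t - Z_t$ and $m_t(q) = \av{X_t \vert q(0) = q}$.
The backward equation reads
\begin{align}
\partial_t m_t = b[g_t] - z, \qquad g_t = w + \rd m_t , \label{backward}
\end{align}
with $m_0 = 0$.
The process $X_t + m_{\tau-t}(q(t))$ is a martingale, since it is the expectation of $X_\tau$ given the trajectory up to $t$.
By It{\^o}'s formula, its increments are the noise and the compensated jumps, weighted with $g_{\tau-t}$.
This is the usual martingale representation of an additive functional \cite{Kip86}, and it gives
\begin{align}
V \equiv \Av{\big(X_\tau - m_\tau(q(0))\big)^2} = 2 \int_0^\tau dt \, \Vert g_t \Vert^2 . \label{variance}
\end{align}
By the Markov property, $m_\tau(q(0))$ is the best prediction of $X_\tau$ given the complete past.
Hence, for every $F$,
\begin{align}
V \leq \cP . \label{prediction}
\end{align}

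For the retrodiction error, we define $h_r(q) = \av{h \vert q(r) = q}$ for $r \geq 0$, so that $|h_r| \leq 1$.
The signed density $h_r p$ obeys the same Fokker-Planck master equation as a probability density, and is smooth for $r>0$.
Using \eqref{orthogonal}, we obtain $d\av{h_r^2}/dr = 2\av{h_r \mathcal{L} h_r} = -2\Vert \rd h_r \Vert^2$.
Integration yields
\begin{align}
2\int_0^s dr \, \Vert \rd h_r \Vert^2 = \av{h_0^2} - \av{h_s^2} \leq \av{h^2} - \av{h_s^2} \leq \cR . \label{retrodiction}
\end{align}
In the last step, we used that $\av{h^2} - \av{h_s^2}$ is the mean squared error of $h_s(q(s))$ as an estimate of $h$.
Again by the Markov property, no estimate based on the trajectory from $s$ onward is better.
Equations (\ref{prediction}) and (\ref{retrodiction}) bound the gradients of the unknown functions $m_t$ and $h_r$ by measurable errors.

\section{Predictive TUR} \label{sec-ptur}

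Combining Eqs.~(\ref{parts}) and (\ref{backward}), we have, for any $r>0$ and $t \geq 0$,
\begin{align}
\av{h_r \, \partial_t m_t} + \av{h_r z} = (h_r \phi - \rd h_r, g_t) . \label{two-time}
\end{align}
Both terms on the left are correlations with $h$.
Indeed, $\partial_t m_t(q)$ is the expectation of $b[w]-z$ a time $t$ after starting from $q$, so that
\begin{align}
\av{h_r \, \partial_t m_t} &= \frac{d}{dt'} \av{h X_{t'}} \Big\vert_{t' = r+t}, \nn
\av{h_r z} &= \frac{d}{dr} \av{h Z_r} .
\end{align}
We choose $r = st/\tau$ and integrate over $t \in [0,\tau]$.
Then $r+t$ covers $[0,\tau+s]$ and $r$ covers $[0,s]$, each at constant speed.
The left-hand side of \eqref{two-time} therefore integrates to $U$,
\begin{align}
U = \int_0^\tau dt \, \big( h_{st/\tau} \phi - \rd h_{st/\tau}, \, g_t \big) .
\end{align}
The Cauchy-Schwarz inequality and Eqs.~(\ref{pythagoras}) and (\ref{variance}) give
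\begin{align}
U^2 \leq \frac{V}{2} \bigg( \sigma \tau + \frac{\tau}{s} \int_0^s dr \, \Vert \rd h_r \Vert^2 \bigg) .
\end{align}
Inserting Eqs.~(\ref{prediction}) and (\ref{retrodiction}) proves the PTUR, \eqref{ptur}.
Equivalently, $\sigma$ is bounded from below by
\begin{align}
\hat{\sigma} = \frac{2U^2}{\tau \cP} - \frac{\cR}{2s} . \label{estimate}
\end{align}
Like the direct proof of the CTUR in Ref.~\cite{Die23}, this argument uses a single Cauchy-Schwarz inequality.
The new ingredient is the signed, relaxing density $h_r p$, whose gradient is paid for by the retrodiction error.

Let us see how the known bounds arise.
For $h=G=1$, we have $\cR=0$ and $U = \av{J_\tau}$.
Choosing $F = \av{X_\tau}$ gives \eqref{ctur}, and any better predictor already gives a tighter bound.
In this case, the proof only uses $(\phi,g_t) = (\phi,w)$, so $z$ may also depend explicitly on time, as in Ref.~\cite{Dec21}.

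Next, let $h = k(q(0))$ and $G = k(q(s))$ for a smooth state function with $|k| \leq 1$.
For $s \to 0$, the term $\cR/(2s)$ tends to the short-time diffusivity $\Vert \rd k \Vert^2$.
With $J=0$, $F = \av{X_\tau}$ and $\tau \to \infty$ in an ergodic system, we find
\begin{align}
\sigma \geq \lim_{\tau \to \infty} \frac{2 \tau \, \text{Cov}(k,z)^2}{\Var(Z_\tau)} - \Vert \rd k \Vert^2 , \label{dgs}
\end{align}
which is the bound of Ref.~\cite{Dec23} for a function ranging over $[-1,1]$.
The PTUR requires neither limit, includes currents, and allows $h$ to depend on the whole observed past.

\section{Optimal bound on predictability} \label{sec-single}

We now derive \eqref{single}, in which the average and the error refer to the same interval.
In this section, $Z=0$.
Instead of following $h$ forward in time, we construct a test function from the predictions themselves.
The argument is of the Bellman-function type used for sharp martingale inequalities \cite{Bur84}.

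For $0 \leq r \leq \tau/2$, we define
\begin{align}
y_r = m_{\tau/2+r} - m_{\tau/2-r}, \qquad g_\pm = g_{\tau/2 \pm r} .
\end{align}
Then $y_0 = 0$, $y_{\tau/2} = m_\tau$ and $\rd y_r = g_+ - g_-$.
We further introduce a shifted Huber function \cite{Hub64},
\begin{align}
\Psi(y) = \max_{|c| \leq 1} \Big[ c y - \frac{1}{2} \big( c - \av{h} \big)^2 \Big] . \label{huber}
\end{align}
It satisfies $\Psi(0) = 0$, and $\Psi'(y)$ is $y + \av{h}$ clipped to the interval $[-1,1]$.
The state function $k = \Psi'(y_r)$ therefore obeys
\begin{align}
|k| \leq 1, \qquad \rd k = \theta \, (g_+ - g_-), \qquad 0 \leq \theta \leq 1 . \label{theta}
\end{align}
Here $\theta$ is a scalar field multiplying each component of a weight.
On the diffusive components, it is the indicator of $|y_r + \av{h}|<1$, and the relation holds almost everywhere.
On the jump components, it is the difference quotient of $\Psi'$ between the two states, or zero if their values of $y_r$ coincide.

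By Eqs.~(\ref{parts}) and (\ref{backward}),
\begin{align}
\frac{d}{dr} \av{\Psi(y_r)} = (k\phi - \rd k, \, g_+ + g_-) .
\end{align}
The key step is to add $(k\phi,\rd k)$, which vanishes by \eqref{orthogonal}.
Inserting \eqref{theta}, we obtain
\begin{align}
\frac{d}{dr} \av{\Psi(y_r)} &= \big( k\phi, (1+\theta) g_+ \big) + \big( k\phi, (1-\theta) g_- \big) \nn
&\quad - (g_+, \theta g_+) + (g_-, \theta g_-) .
\end{align}
With $e_\pm = g_\pm - k\phi/2$, completing the squares turns this into
\begin{align}
\frac{d}{dr} \av{\Psi(y_r)} &= \Vert g_+ \Vert^2 + \Vert g_- \Vert^2 + \frac{1}{2} \Vert k\phi \Vert^2 \nn
&\quad - \big( e_+, (1+\theta) e_+ \big) - \big( e_-, (1-\theta) e_- \big) .
\end{align}
The last two terms are non-positive, and $\Vert k\phi \Vert^2 \leq \sigma$.
As $r$ goes from $0$ to $\tau/2$, the two times $\tau/2 \pm r$ together cover $[0,\tau]$ once.
Thus, by \eqref{variance},
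\begin{align}
\av{\Psi(m_\tau)} \leq \frac{V}{2} + \frac{\Delta S}{4} .
\end{align}
Choosing $c = h$ in \eqref{huber} and using $\av{h \, m_\tau(q(0))} = \av{hJ_\tau}$, the left-hand side is at least $\av{hJ_\tau} - \Var_h/2$.
Applying this to the current $\lambda J$, we have, for every real $\lambda$,
\begin{align}
2\lambda \av{h J_\tau} - \lambda^2 V \leq \Var_h + \frac{\Delta S}{2} .
\end{align}
Maximizing over $\lambda$ and using \eqref{prediction} proves \eqref{single}.
Equation (\ref{predictability}) follows for $F = \av{J_\tau \vert \text{past}}$ and $h = \text{sign} \, F$.

In equilibrium, \eqref{single} is invariant under rescaling $h$, so the restriction $|h| \leq 1$ can be dropped.
Taking $h = F = \av{J_\tau \vert \text{past}}$ then shows that at most half of the variance of an equilibrium current is predictable.
Out of equilibrium, we may choose $F$ as the linear regression of $J_\tau$ on $h$.
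For $\av{J_\tau} = 0$, this gives
\begin{align}
\Delta S \geq 2 \Var_h \, \frac{2\chi_{J,h}^2 - 1}{1 - \chi_{J,h}^2} . \label{stall}
\end{align}
At stall, a Pearson coefficient above $1/\sqrt{2}$ with any earlier observable thus certifies dissipation.

\section{Optimal observables and total entropy production} \label{sec-optimal}

To compare the two relations at their best, we first optimize the CTUR for a given current.
We use the orthogonal decomposition into gradients and their complement, which also underlies the geometric decomposition of entropy production \cite{Dec22}.
Let $f_*$ minimize $\Vert w + \rd f \Vert$ and write $w_\perp = w + \rd f_*$.
The condition $(\rd k, w_\perp) = 0$ for all $k$ is an elliptic Poisson equation, so $f_*$ is smooth.

In \eqref{variance}, $g_t - w$ is a gradient, also if $z$ depends on time.
Therefore, for all $Z$ and $\tau$,
\begin{align}
\Var(J_\tau - Z_\tau) \geq V \geq 2\tau \Vert w_\perp \Vert^2 .
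\end{align}
Equality holds for
\begin{align}
Z_\tau = \int_0^\tau dt \, z_*(q(t)) + f_*(q(0)) - f_*(q(\tau)), \label{z-optimal}
\end{align}
with $z_* = b[w_\perp]$, because $J_\tau - Z_\tau$ is then a martingale with weight $w_\perp$.
The boundary terms are limits of time-dependent state observables and can be dropped for long times.
By \eqref{parts}, $\av{k z_*} = (k\phi, w_\perp)$ for all $k$, that is,
\begin{align}
z_{*,j} = \bm{\nu}_j \cdot \bm{w}_{\perp,j} + \sum_i \frac{K_{ij}}{2p_j} w_{\perp,ij} .
\end{align}
This solves the optimization problem of Ref.~\cite{Dec21}: the heuristic local mean current proposed there becomes optimal once $w$ is replaced by $w_\perp$.
For $w_\perp \neq 0$, the best estimate of $\sigma$ from the CTUR is
\begin{align}
\sup_Z \frac{2\av{J_\tau}^2}{\tau \Var(J_\tau - Z_\tau)} = \frac{(\phi, w_\perp)^2}{\Vert w_\perp \Vert^2} . \label{ceiling}
\end{align}
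Only the component of the force along $w_\perp$ contributes.

We now turn to the PTUR, with $h = k(q(0))$ and $G = k(q(s))$ for a smooth function $|k| \leq 1$.
For any smooth $f$ with $g = w + \rd f \neq 0$, we choose $z = b[g]$ and $F=0$.
Then $X_\tau$ differs by a bounded term from a martingale with weight $g$.
Letting $s \to 0$ and then $\tau \to \infty$, we have $\cP/(2\tau) \to \Vert g \Vert^2$ and $U/\tau \to \av{kz}$.
With \eqref{parts},
\begin{align}
\hat{\sigma} \to \frac{(k\phi - \rd k, g)^2}{\Vert g \Vert^2} - \Vert \rd k \Vert^2 .
\end{align}
Let $\Pi$ be the orthogonal projection onto the closed span of $w$ and all gradients.
The multiples of $w + \rd f$ are dense in this space, so the supremum of the first term over $f$ is $\Vert \Pi(k\phi - \rd k) \Vert^2$.
Since $\Pi \, \rd k = \rd k$ and $(k\phi,\rd k) = 0$, the penalty cancels exactly,
\begin{align}
\sup_f \, \lim \hat{\sigma} = \Vert \Pi (k\phi) \Vert^2 . \label{projection}
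\end{align}
For $k=1$, this is \eqref{ceiling}.
For $J=0$, it corresponds to the variational formula of Ref.~\cite{Dec23}.

The force itself is orthogonal to all gradients.
However, after a suitable rapidly alternating change of its sign, it becomes almost a gradient.
In Appendix~\ref{app-gradient}, we prove that $\sup_{|k| \leq 1} \Vert \Pi(k\phi) \Vert^2 = \sigma$ for any pure diffusion.
Together with $\hat{\sigma} \leq \sigma$, this gives
\begin{align}
\sup_{h,Z,F,G,\tau,s} \hat{\sigma} = \sigma \label{complete}
\end{align}
for every current, provided that all functions of $\bm{x}$ are available as state observables.
Since $J=0$ is allowed, it also follows that \eqref{dgs} can be made tight, which to our knowledge had not been shown.

\section{Predictive TUR from trajectory data} \label{sec-data}

The quantities in \eqref{defs} are ordinary averages, which can be estimated by moving the time origin along a stationary recording.
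They contain no time derivative and no parameter of the model.
Further, $F$ and $G$ need not be optimal: a poor choice weakens the bound but does not invalidate it.

This suggests the following procedure.
On one part of the data, choose $h$, for example as a clipped forecast of the current.
Then fit $F$ to $J_\tau - Z_\tau$ from the observed past, and $G$ to $h$ from the observed future, using any regression method.
Evaluate \eqref{estimate} on an independent part of the data.
If $h=1$ and constant $F$ and $G$ are among the candidates, the best estimate is at least that of the CTUR, up to sampling error.

The penalty depends only on how much of $h$ is forgotten during the time $s$.
A large improvement is therefore expected if the direction of the current is controlled by a slow variable that can be read off the data.

\section{Demonstrations} \label{sec-demonstration}

\subsection{Saturation of the bounds} \label{sec-saturation}

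We consider a particle on a ring with diffusivity $D$ and three internal states $\zeta = 0,\pm 1$, with probabilities $\rho$, $A/2$ and $A/2$, where $A = 1-\rho$.
In the state $0$, it drifts with velocity $v$.
The states $\pm 1$ have no drift and switch into each other with rate $\gamma/2$.
For now, there are no other transitions.
The entropy production rate is $\sigma = \rho v^2/D$, and we measure the current
\begin{align}
J_t = \frac{v}{2D} \int_0^t dt' \, \delta_{\zeta(t'),0} \, \dot{x}(t') + \beta \big[ \zeta(t) - \zeta(0) \big] .
\end{align}
We set $h=1$ if $\zeta(0) = 0$, and $h = -\eta \zeta(0)$ otherwise, with $0 \leq \eta \leq 1$.
We take $Z=0$, $F = \av{J_\tau \vert \zeta(0)}$ and $G = \av{h \vert \zeta(s)}$.
Since correlations between the states $\pm 1$ decay as $e^{-\gamma t}$, we find
\begin{align}
\av{h J_t} &= \sigma t/2 + A \eta \beta \big( 1 - e^{-\gamma t} \big), \nn
\cP &= \sigma \tau/2 + A \beta^2 \big( 1 - e^{-2\gamma\tau} \big), \nn
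\cR &= A \eta^2 \big( 1 - e^{-2\gamma s} \big) .
\end{align}

For $s = \tau$ and $\beta = \eta/2$, we obtain $U = \cP = \Delta S/2 + \cR/4$.
The PTUR is then an equality, and every pair of values $\Delta S \geq 0$ and $0 \leq \cR < 1$ is realized.
For general $s$, equality holds at $\eta=0$.
It is also approached for $v=0$, $\beta = \eta/2$ and $\gamma \to 0$, where $U$, $\cP$ and $\tau \cR/(4s)$ all equal $A\eta^2\gamma\tau/2$ to leading order.
So neither coefficient can be lowered for any $s$.

For $\beta = \eta$ and $\gamma \to \infty$, we instead have
\begin{align}
\av{hJ_\tau} = \cP = \frac{\Delta S}{2} + A\eta^2, \qquad \Var_h = A\eta^2 + \rho A .
\end{align}
Letting $\rho \to 0$ at fixed $\sigma$ saturates \eqref{single} for every $\Delta S$ and every value $\Var_h = \eta^2 \in [0,1]$.
For $\eta=1$, we have $h = \text{sign} \, F$, and \eqref{predictability} is saturated as well.

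The model can be made ergodic by adding rates $\kappa A/2$ from $0$ to each of $\pm 1$, and rates $\kappa \rho$ for the reverse transitions.
This changes neither the steady state nor $\sigma$, and all averages above are recovered as $\kappa \to 0$.
The bounds are therefore also optimal among ergodic systems.

\subsection{Motor with reversals} \label{sec-motor}

A minimal model of a bidirectional motor, or of a run-and-tumble particle, is
\begin{align}
\dot{x}(t) = v \zeta(t) + \sqrt{2D} \, \xi(t), \label{motor}
\end{align}
where $\zeta = \pm 1$ flips with rate $\gamma/2$.
The entropy production rate is $\sigma = v^2/D$, and the current is the displacement.
Its average vanishes, so the CTUR gives zero for every $Z$.

Suppose first that the direction is observed.
Since $\zeta$ by itself is an equilibrium process, \eqref{dgs} gives no positive bound for any functions $k(\zeta)$ and $z(\zeta)$.
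In the PTUR, we choose $h = \zeta(0)$, $z = v\zeta$, $F=0$ and $G = \zeta(s)$.
Then $\cP = 2D\tau$, and for any $\tau$,
\begin{align}
\hat{\sigma} = \sigma \bigg( \frac{1-e^{-\gamma s}}{\gamma s} \bigg)^2 - \frac{1-e^{-\gamma s}}{s} .
\end{align}
For $\gamma s \ll 1$, this tends to $\sigma - \gamma$.
Combining the current with the state observable thus captures almost all of the dissipation for $\gamma \ll \sigma$, while each of the two limiting cases captures none.

Now suppose that the direction is hidden.
The observed motion is then statistically time-reversible \cite{Kni26}, so bounds based on its time asymmetry vanish.
The same is true of any bound that is valid for the class \eqref{langevin} and uses only the average and autocorrelation function of $J$, including the frequency-resolved TUR.
To see this, consider a second model whose internal state is redrawn with rate $\gamma$ from three values.
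Two of them have probability $\epsilon/2$ each, velocities $\pm v/\sqrt{\epsilon}$ and diffusivity $D/(2\epsilon)$.
The third has zero velocity and diffusivity $D/[2(1-\epsilon)]$.
Both models have zero mean velocity and
\begin{align}
\av{\dot{x}(t) \dot{x}(0)} = 2D\delta(t) + v^2 e^{-\gamma |t|} .
\end{align}
However, the entropy production rate of the second model is $2\epsilon v^2/D$, which can be arbitrarily small.

For the PTUR, we estimate the direction from the displacement,
\begin{align}
h &= \text{sign} \big[ x(0) - x(-t_0) \big], \nn
G &\propto \text{sign} \big[ x(s+t_0) - x(s) \big], \label{motor-choice}
\end{align}
and take $Z=0$ and $F \propto h$, with both prefactors fixed by linear regression.
Let $\delta = \gamma/\sigma < 1/4$.
In Appendix~\ref{app-motor}, we show that $\tau = s = 1/\sigma$ and $t_0 = (4/\sigma) \ln[1/(4\delta)]$ yield
\begin{align}
1 \geq \frac{\hat{\sigma}}{\sigma} \geq 1 - \delta \bigg( \frac{47}{2} + 20 \ln \frac{1}{4\delta} \bigg) . \label{motor-result}
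\end{align}
The estimate thus becomes exact for slow reversals.
For $\delta = 10^{-3}$, it is guaranteed to exceed $86\%$ of $\sigma$.
Bounds that use a constant diffusivity \cite{Ter25}, or the short-time diffusivity of functions of $x$ as in \eqref{dgs}, can also be positive for this model.
Equation (\ref{motor-result}) needs neither input, only the statistics of the position at five instants.

\section{Discussion} \label{sec-discussion}

We have extended the CTUR by correlating the current with the past of the trajectory.
In the resulting inequality, the precision of a rectified current is limited by two additive costs: dissipation, and the loss of memory of the rectifying variable.
The CTUR is the case in which there is nothing to remember.
For a single interval, the second cost is at most one unit of precision, and this value cannot be improved.

Information terms also appear in uncertainty relations for feedback control \cite{Pot19}, but here $h$ never acts on the system.
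Conditioning on the past produces a relaxing ensemble, to which one could apply a transient TUR \cite{Liu20,Die23}.
That relation involves the entropy production of the conditioned ensemble, which diverges for a diffusion started from a point.
In contrast, the additional cost in Eqs.~(\ref{ptur}) and (\ref{single}) remains bounded however detailed the record is.

Some limitations remain.
For jump processes, our bounds estimate the pseudo entropy production, as does the CTUR.
The optimum in \eqref{complete} is approached with finely resolved observables, for which $\hat{\sigma}$ is the difference of two large terms.
We have not studied how much data this requires.
Finally, \eqref{single} does not involve a simultaneous state observable $Z$, so it strengthens the TUR, while it is \eqref{ptur} that contains the CTUR.
Whether a sharp single-interval inequality with general $Z$ exists is an open question.

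\appendix

\section{Approximating the force by a gradient} \label{app-gradient}

For a pure diffusion, $\phi = \bm{B}^{-1} \bm{\nu}$ is a continuous vector field with $\Vert \phi \Vert^2 = \sigma$.
Fix $\epsilon > 0$.
Approximating $\phi$ by a step function and smoothing the steps from the inside, we find
\begin{align}
\psi = \sum_l c_l(\bm{x}) \bm{e}_l \quad \text{with} \quad \Vert \phi - \psi \Vert < \epsilon .
\end{align}
The sum is finite, the $\bm{e}_l \neq 0$ are constant vectors, and the $c_l$ are smooth functions with disjoint supports inside one period cell.

Let $\Lambda$ be a bounded triangle wave with slopes $\pm 1$, and define
\begin{align}
f_n(\bm{x}) = \frac{1}{n} \sum_l c_l(\bm{x}) \, \Lambda(n \bm{e}_l \cdot \bm{x}) .
\end{align}
Set $k_n = \Lambda'(n \bm{e}_l \cdot \bm{x})$ on the support of $c_l$ and $k_n = 1$ elsewhere.
Almost everywhere, $|k_n| = 1$ and $\grad f_n = k_n \psi + O(1/n)$, with a uniform error.
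Hence
\begin{align}
\Vert k_n \phi \Vert^2 = \sigma, \qquad \Vert k_n \phi - \rd f_n \Vert \leq \epsilon + O(1/n) .
\end{align}
Since $f_n$ is Lipschitz, $\rd f_n$ lies in the range of $\Pi$, and so
\begin{align}
\Vert \Pi (k_n \phi) \Vert^2 \geq \sigma - \big[ \epsilon + O(1/n) \big]^2 .
\end{align}
Convolving $k_n$ with a narrow smooth probability density preserves $|k_n| \leq 1$ and changes $k_n \phi$ arbitrarily little in norm.
Taking $n \to \infty$ and then $\epsilon \to 0$ shows that the supremum of \eqref{projection} over smooth $|k| \leq 1$ is $\sigma$.

\section{Estimate for the motor with hidden reversals} \label{app-motor}

Let $c = \av{h \zeta(0)} = 1-\mu$, so that $\mu$ is twice the probability that $h \neq \zeta(0)$.
The probability of a reversal in $[-t_0,0]$ is at most $\gamma t_0/2$.
Without a reversal, the displacement is Gaussian with mean $\zeta(0) v t_0$ and variance $2Dt_0$.
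It then has the wrong sign with probability at most $e^{-\sigma t_0/4}/2$.
For the chosen $t_0$, this gives
\begin{align}
\mu \leq \gamma t_0 + e^{-\sigma t_0/4} = 4\delta \Big( 1 + \ln \frac{1}{4\delta} \Big) . \label{mu}
\end{align}

Translation and reflection symmetry imply $\av{h \vert q(0)} = c \zeta(0)$.
Since $\zeta(t)$ is reversible, the sign in $G$ has conditional average $c\zeta(s)$ given $q(s)$.
Its correlation with $h$ is therefore $c^2 e^{-\gamma s}$.
With the regression coefficients inserted into \eqref{motor-choice}, we find
\begin{align}
\av{hJ_t} &= c v \frac{1-e^{-\gamma t}}{\gamma} \geq c v t \Big( 1 - \frac{\gamma t}{2} \Big), \nn
\cP &= \av{J_\tau^2} - \av{hJ_\tau}^2 \leq 2D\tau + v^2\tau^2 - \av{hJ_\tau}^2, \nn
\cR &= 1 - c^4 e^{-2\gamma s} \leq 4\mu + 2\gamma s ,
\end{align}
where we take $v>0$ and note that $c \geq 0$ by \eqref{mu}.
For $\tau = s = 1/\sigma$, we have $\gamma\tau = \delta$ and $v^2\tau^2 = D\tau$, so that
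\begin{align}
U &\geq v\tau (1-\mu)(1-\delta), \nn
\cP &\leq 2D\tau \Big( 1 + \mu + \frac{\delta}{2} \Big), \qquad \frac{\cR}{2s} \leq \sigma (2\mu + \delta) .
\end{align}
Inserting these into \eqref{estimate} yields
\begin{align}
\frac{\hat{\sigma}}{\sigma} \geq \frac{(1-\mu)^2 (1-\delta)^2}{1 + \mu + \delta/2} - 2\mu - \delta \geq 1 - 5\mu - \frac{7}{2}\delta .
\end{align}
Together with \eqref{mu}, this is \eqref{motor-result}.

\end{document}
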